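\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nd}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}

\title{Square matrices, row operations, and Catalan paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sturmfels, Tsukerman and Williams (2016) proved that each entry of a symmetric
matrix is a sum, over Catalan paths, of Laurent monomials in connected minors.
This had been conjectured by Kenyon and Pemantle. The original argument passes
through domino tilings and Schr\"oder paths. We give a short proof in which the
sum is generated by two row operations, one for peaks and one for valleys.
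The proof does not use symmetry, so it yields a Catalan path formula for
arbitrary square matrices.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short and self-contained proof of the formula in \cite{STW}
that recovers a symmetric matrix from its connected minors. We keep the notation
for minors used there. Given an $n\times n$ matrix $X=(x_{ij})$, we write $X_I^J$
for the determinant of the submatrix with rows $I$ and columns $J$, both listed
increasingly, and we put $X_\emptyset^\emptyset=1$. With $iI$ short for
$\{i\}\cup I$, the signed \emph{principal} and \emph{almost-principal} minors are
\[
p_I=(-1)^{\lfloor |I|/2\rfloor}X_I^I
\qquad\text{and}\qquad
a_{ij|I}=(-1)^{\lceil |I|/2\rceil}X_{iI}^{jI}.
\]
We omit $I$ from $a_{ij|I}$ when it is empty. Let $[i,j]=\{i,i+1,\dots,j\}$, which
is empty for $j<i$.

The graph $G_n$ has a node $\nd ij$ for each $1\le i\le j\le n$, drawn at the
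point $(i+j-2,\,j-i)$. Its directed edges are the \emph{up steps}
$\nd ij\to\nd i{j+1}$ and the \emph{down steps} $\nd ij\to\nd{i+1}j$.
We refer to $\nd ii$ as node $i$. A \emph{Catalan path} from node $s$ to node $t$
is a directed path in $G_n$ with these endpoints. A path has a \emph{peak} where
an up step is followed by a down step, and a \emph{valley} where a down step is
followed by an up step. For $i<j$ and $I=[i+1,j-1]$ we set
\begin{equation}\label{eq:weights}
P_{ij}=\frac{a_{ij|I}}{p_I},\qquad
V_{ij}=\frac{a_{ji|I}}{p_{[i,j]}},\qquad\text{and}\qquad
V_{ii}=\frac1{p_i}.
\end{equation}
The minors appearing here are called \emph{connected}. The \emph{weight} $W(C)$ of
a directed path $C$ is the product of $P_{ij}$ over its peaks $\nd ij$ and of
$V_{ij}$ over its valleys $\nd ij$.

If $X$ is symmetric then $a_{ji|I}=a_{ij|I}$, and $W(C)$ is the Laurent monomial
of \cite{STW}. Indeed, that paper labels the node $\nd ij$ by $a_{ij|I}$ for $i<j$,
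the region below it by $p_I$, and hence the region above it by $p_{[i,j]}$. Each
peak contributes its own label divided by the region below, and each valley its
own label divided by the region above. A valley on the axis contributes only a
denominator. See Figure~\ref{fig:graph}.

The theorem we shall prove is \cite[Theorem 1.1]{STW}. It was posed as
Conjecture~1 in \cite{KP}.

\begin{theorem}\label{thm:main}
Let $X$ be a symmetric $n\times n$ matrix and let $s<t$. Then
\begin{equation}\label{eq:main}
x_{st}=\sum_C W(C),
\end{equation}
where $C$ runs over the Catalan paths from node $s$ to node $t$ in $G_n$.
\end{theorem}

This is an identity of rational functions, valid whenever its denominators are
nonzero. It accounts for all of $X$, since $x_{ts}=x_{st}$ and $x_{ss}=p_s$.
For instance, the five paths from node $1$ to node $4$ give
\begin{equation}\label{eq:x14}
x_{14}=P_{14}+P_{13}V_{23}P_{24}+P_{13}V_{33}P_{34}
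+P_{12}V_{22}P_{24}+P_{12}V_{22}P_{23}V_{33}P_{34}.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[gray] (0,0)--(3,3)--(6,0) (1,1)--(2,0)--(4,2) (2,2)--(4,0)--(5,1);
\draw[line width=2pt] (0,0)--(1,1)--(2,0)--(4,2)--(6,0);
\foreach \x/\y in {1/1,1/2,1/3,1/4,2/2,2/3,2/4,3/3,3/4,4/4}
 \node[fill=white,inner sep=1.5pt] at ({\x+\y-2},{\y-\x})
 {\scriptsize$\langle\x,\y\rangle$};
\node at (2,1) {$p_2$};
\node at (4,1) {$p_3$};
\node at (3,2) {$p_{23}$};
\end{tikzpicture}
\caption{The bold path in $G_4$ has weight
$P_{12}V_{22}P_{24}=\frac{a_{12}a_{24|3}}{p_2p_3}$.}
\label{fig:graph}
\end{figure}

The proof in \cite{STW} starts from the domino tiling formula of Kenyon and
Pemantle \cite{KP}, which rests on Speyer's solution of the octahedron recurrence
\cite{Speyer}. It converts tilings into Schr\"oder paths, compares weights along
sequences of flips, and merges Schr\"oder paths by means of a quadratic relation
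among the minors. We need none of these steps. In Section~\ref{sec:rows} we show
that $P_{ij}$ and $V_{ij}$ are the multipliers in two row operations. In
Section~\ref{sec:paths} we iterate these operations, and this completes the proof.

Row operations of this kind are classical. They are versions of the recursions of
Szeg\H{o} and Levinson, which were extended beyond Toeplitz matrices in
\cite{DGK,LK}. Jang and Song \cite{JS} derive lattice path sums from Szeg\H{o}'s
recursion in the Hermitian Toeplitz case. Closest to our subject is a Dyck path
formula for positive definite matrices, due to Banks, Constantinescu and El-Sissi
\cite{BCE,CE}, which predates \cite{KP}. It is written in Schur parameters rather
than minors, and is deduced from Constantinescu's representation of such matrices
by products of unitary blocks \cite[Chapter~1]{Con}. Our contribution is to
normalize the recursion so that its coefficients are exactly the weights
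\eqref{eq:weights}. Then positivity, square roots and symmetry all become
unnecessary. Section~\ref{sec:corr}, which is not needed for the proof, recovers
the real case of their formula.

\section{Square matrices and row operations}\label{sec:rows}

We prove the following more general statement, with the weights still given
by~\eqref{eq:weights}.

\begin{theorem}\label{thm:square}
The identity \eqref{eq:main} holds for every $n\times n$ matrix $X$ and all $s<t$.
\end{theorem}

Once denominators are cleared, \eqref{eq:main} is a polynomial identity with integer
coefficients. It suffices to prove it for a matrix of indeterminates, so we may
assume that $X$ has entries in a field and that all $p_{[i,j]}$ are nonzero.

Let $r_1,\dots,r_n$ be the rows of $X$, and write $v(k)$ for the $k$th coordinate
of a row vector $v$. Since $p_{[i,j]}\neq0$, exactly one linear combination of
$r_i,\dots,r_j$ takes any prescribed values in the positions $i,\dots,j$. Hence,
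for $i\le j$, there are unique vectors
\begin{align*}
u_{ij}&\in r_i+\spn(r_{i+1},\dots,r_j)
 &&\text{with}\quad u_{ij}(i+1)=\dots=u_{ij}(j)=0,\\
d_{ij}&\in \spn(r_i,\dots,r_j)
 &&\text{with}\quad d_{ij}(i)=\dots=d_{ij}(j-1)=0,\quad d_{ij}(j)=1.
\end{align*}
In particular,
\begin{equation}\label{eq:axis}
u_{ii}=r_i\qquad\text{and}\qquad d_{ii}=V_{ii}\,u_{ii}.
\end{equation}

\begin{lemma}\label{lem:coeff}
Let $i<j$. Then $u_{i,j-1}(j)=P_{ij}$, and the coefficient of $r_i$ in $d_{ij}$
is~$V_{ij}$.
\end{lemma}

\begin{proof}
This is Cramer's rule. Put $I=[i+1,j-1]$ and $m=|I|$, and let $c$ be the
coefficient of $r_i$ in $d_{ij}$. Replacing $r_i$ by $u_{i,j-1}$ leaves the minor
$X_{iI}^{jI}$ unchanged and turns its first row into $(0,\dots,0,u_{i,j-1}(j))$.
Replacing $r_i$ by $d_{ij}$ multiplies the minor $X_{[i,j]}^{[i,j]}$ by $c$ and turns
its first row into $(0,\dots,0,1)$. Expansion along these rows gives
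\[
X_{iI}^{jI}=(-1)^m\,u_{i,j-1}(j)\,X_I^I
\qquad\text{and}\qquad
c\,X_{[i,j]}^{[i,j]}=(-1)^{m+1}X_{jI}^{iI}.
\]
Since $\lceil m/2\rceil+\lfloor m/2\rfloor=m$, these equations say that
$u_{i,j-1}(j)=a_{ij|I}/p_I$ and $c=a_{ji|I}/p_{[i,j]}$.
\end{proof}

\begin{lemma}\label{lem:rows}
For $i<j$ we have
\begin{equation}\label{eq:rows}
u_{i,j-1}=u_{ij}+P_{ij}\,d_{i+1,j}
\qquad\text{and}\qquad
d_{ij}=d_{i+1,j}+V_{ij}\,u_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
The vector $u_{i,j-1}-P_{ij}d_{i+1,j}$ lies in $r_i+\spn(r_{i+1},\dots,r_j)$. Both of
its terms vanish in the positions $i+1,\dots,j-1$, and they cancel in position $j$
by Lemma~\ref{lem:coeff}. So it is $u_{ij}$.

The vector $d_{ij}-V_{ij}u_{ij}$ lies in $\spn(r_{i+1},\dots,r_j)$ by
Lemma~\ref{lem:coeff}. In the positions $i+1,\dots,j$ it agrees with $d_{ij}$, so it
reads $(0,\dots,0,1)$ there. So it is $d_{i+1,j}$.
\end{proof}

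\section{From row operations to Catalan paths}\label{sec:paths}

Place $u_{ij}$ on the up step out of $\nd ij$ and $d_{ij}$ on the down step into
$\nd ij$, as in Figure~\ref{fig:node}. Then \eqref{eq:rows} describes the two choices
open to a path that arrives at $\nd ij$. It can go straight on, with factor $1$,
or it can turn, with factor $P_{ij}$ or $V_{ij}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2,>=latex]
\node (c) at (0,0) {$\nd ij$};
\draw[->,thick] (-1.3,-1.3)--(c);
\draw[->,thick] (-1.3,1.3)--(c);
\draw[->,thick] (c)--(1.3,1.3);
\draw[->,thick] (c)--(1.3,-1.3);
\node[left] at (-0.9,-0.7) {$u_{i,j-1}$};
\node[left] at (-0.9,0.7) {$d_{ij}$};
\node[right] at (0.9,0.7) {$u_{ij}$};
\node[right] at (0.9,-0.7) {$d_{i+1,j}$};
\end{tikzpicture}
\caption{Each incoming vector is a combination of the two outgoing vectors.}
\label{fig:node}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
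Fix $t$ and consider directed paths that end at node $t$. For $i\le j<t$, let $U_{ij}$
be the total weight of those that begin with the up step out of $\nd ij$. If also
$i>1$, let $D_{ij}$ be the total weight of those that begin with the down step
into $\nd ij$. Sorting paths by their second step gives, whenever the left side is defined,
\begin{align*}
U_{i,j-1}&=U_{ij}+P_{ij}D_{i+1,j}, & D_{ij}&=D_{i+1,j}+V_{ij}U_{ij} && (i<j<t),\\
U_{i,t-1}&=P_{it}, & D_{ii}&=V_{ii}U_{ii} && (i<t).
\end{align*}
The second line holds because a path can only descend from $\nd it$ and can only
rise from $\nd ii$. These equations determine every $U_{ij}$ and $D_{ij}$, by
induction on the number of steps to node $t$. By \eqref{eq:rows},
Lemma~\ref{lem:coeff} and \eqref{eq:axis}, the coordinates $u_{ij}(t)$ and $d_{ij}(t)$
satisfy the same equations. Hence $\sum_C W(C)=U_{ss}=u_{ss}(t)=x_{st}$.
\end{proof}

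\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:square} to a symmetric matrix.
\end{proof}

\begin{example}[$n=4$]
Repeated use of \eqref{eq:axis} and \eqref{eq:rows} gives
\begin{align*}
r_1={}&u_{13}+P_{13}V_{23}\,u_{23}+P_{13}V_{33}\,u_{33}\\
&+P_{12}V_{22}\,u_{23}+P_{12}V_{22}P_{23}V_{33}\,u_{33}.
\end{align*}
Since $u_{i3}(4)=P_{i4}$, the fourth coordinate of this equation is \eqref{eq:x14}.
The Kenyon--Pemantle formula for a general $4\times4$ matrix has six terms instead of
five. The identity $a_{23}a_{32}=p_{23}+p_2p_3$ accounts for the difference:
\[
P_{13}V_{23}P_{24}=\frac{a_{13|2}\,a_{32}\,a_{24|3}}{p_2\,p_{23}\,p_3}
=\frac{a_{13|2}\,a_{24|3}}{p_2\,p_3\,a_{23}}+\frac{a_{13|2}\,a_{24|3}}{p_{23}\,a_{23}}.
\]
With this substitution, \eqref{eq:x14} becomes the transpose of the formula in
\cite[Example~2.2]{STW}.
\end{example}

\section{Correlation matrices and rotations}\label{sec:corr}

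Suppose now that $X$ is a \emph{correlation matrix}, that is, a real symmetric positive
definite matrix with unit diagonal. Write $\Delta_I=X_I^I>0$. For $i<j$ and
$I=[i+1,j-1]$, the connected \emph{partial correlation} is
\[
\rho_{ij|I}=(-1)^{|I|}\,X_{iI}^{jI}\big/\sqrt{\Delta_{iI}\Delta_{jI}}.
\]
This is the sign customary in statistics; it differs from that of \cite{STW} by
$(-1)^{|I|}$. Joe \cite{Joe} used these numbers as coordinates on the set of
correlation matrices, and \cite{STW} made his parametrization explicit by
substitution into \eqref{eq:main}. Rescaling our vectors gives it directly, in the
form of \cite[Theorem~2.2]{CE}.

\begin{proposition}
For $s<t$, the entry $x_{st}$ of a correlation matrix is a sum over the Catalan paths
from node $s$ to node $t$. The term of a path has one factor for each of its nodes
$\nd ij$ with $i<j$. This factor is $\rho_{ij|I}$ at a peak, $-\rho_{ij|I}$ at a
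valley, and $(1-\rho_{ij|I}^2)^{1/2}$ otherwise.
\end{proposition}

\begin{proof}
For $i\le j$ define
\[
\hat u_{ij}=(\Delta_{[i+1,j]}/\Delta_{[i,j]})^{1/2}\,u_{ij}
\qquad\text{and}\qquad
\hat d_{ij}=(\Delta_{[i,j]}/\Delta_{[i,j-1]})^{1/2}\,d_{ij}.
\]
Fix $i<j$, and put $\rho=\rho_{ij|I}$, $\sigma=(1-\rho^2)^{1/2}$,
$A=\Delta_{iI}/\Delta_I$ and $B=\Delta_{jI}/\Delta_I$. The Schur complement of the block
$I$ in the block $[i,j]$ has diagonal entries $A,B$ and off-diagonal entry
$P_{ij}=\rho\sqrt{AB}$. Its determinant is $\Delta_{[i,j]}/\Delta_I=AB\sigma^2$, so
$V_{ij}=-P_{ij}/(AB\sigma^2)$ and
\[
u_{i,j-1}=\sqrt A\,\hat u_{i,j-1},\quad
u_{ij}=\sigma\sqrt A\,\hat u_{ij},\quad
d_{i+1,j}=\frac{\hat d_{i+1,j}}{\sqrt B},\quad
d_{ij}=\frac{\hat d_{ij}}{\sigma\sqrt B}.
\]
Thus \eqref{eq:rows} becomes the rotation
\[
\hat u_{i,j-1}=\sigma\,\hat u_{ij}+\rho\,\hat d_{i+1,j},\qquad
\hat d_{ij}=-\rho\,\hat u_{ij}+\sigma\,\hat d_{i+1,j}.
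\]
Moreover $\hat d_{ii}=\hat u_{ii}=r_i$. Expand $\hat u_{ss}$ along paths by these rules,
stopping at any $\hat u_{it}$ with $i<t$ or at $\hat d_{tt}$. Coordinate $t$ gives the
claim, because $\hat u_{it}(t)=0$ and $\hat d_{tt}(t)=1$.
\end{proof}

\begin{example}[$n=3$]
The two paths from node $1$ to node $3$ give the familiar relation
$x_{13}=\rho_{12}\rho_{23}+(1-\rho_{12}^2)^{1/2}\,\rho_{13|2}\,(1-\rho_{23}^2)^{1/2}$.
\end{example}

\end{document}
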